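\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{Inflation And Its Beginning, Without Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Spherical symmetry is removed from two classical obstacles to the onset of inflation, those of Farhi and Guth and of Vachaspati and Trodden. An expanding cube of false vacuum above a critical size, however inhomogeneous, is shown to contain an anti-trapped set, and the critical size is found exactly. In an open, globally hyperbolic universe obeying the null energy condition, this forces a past singularity. The null energy condition alone also limits the proper time available in the domain of dependence of a patch of radius $r<1/H$ to the de Sitter value $-H^{-1}\log(1-Hr)$. The results hold in all space-time dimensions from four upwards.
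\end{abstract}

\section{Inflation And Its Initial Conditions}

The story starts with Penrose (1965), who showed that a trapped surface in an open universe leads to a singularity, provided gravity focuses light. Read backwards in time, his theorem says that an \emph{anti-trapped} surface, one whose ingoing light rays diverge, has a singularity in its past. Then came the inflation of Guth (1981), in which vacuum energy blows a small region up into a universe. Vacuum energy repels massive bodies, but it does not defocus light, so Penrose's argument survives it.

In his survey \emph{Einstein And The Evolving Universe} (arXiv, October 2005), A.~N.~Mitra presents vacuum energy as an ingredient which cosmology needs but which does not complete the picture. In particular, inflation grows our universe from a tiny smooth region, and weakens the dependence on the initial state without removing it. That account is qualitative and states no theorem. The present paper gives this conclusion a sharp form, by asking i) when an inflating region must have a singular past, and ii) how tiny the initial region can be.

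\subsection{The Spherical Answers}

E.~Farhi and A.~Guth [Phys.\ Lett.\ B 183, 149 (1987)] proved that a \emph{spherical} bubble of false vacuum in asymptotically flat space, once it grows past a critical size, must have come from a singularity. For non-spherical bubbles they gave a necessary condition for avoiding the singularity, and left open whether it can be met. T.~Vachaspati and M.~Trodden [gr-qc/9811037] argued, again in spherical symmetry, that the initial patch must be of Hubble size at least. A.~Berera and C.~Gordon [hep-ph/0010280] allowed for spatial curvature.

Symmetry matters here because a regular spherical region of false vacuum is a piece of de Sitter space, whose anti-trapped spheres can be written down. A general region may be full of strong gravitational waves and black holes, and offers no obvious surface to try. [The theorem of A.~Borde, A.~Guth and A.~Vilenkin, Phys.\ Rev.\ Lett.\ 90, 151301 (2003), needs no symmetry, but assumes positive average expansion along the whole past of a geodesic.]

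\subsection{Size Without Symmetry: Schoen \& Yau}

R.~Schoen and S.-T.~Yau [Commun.\ Math.\ Phys.\ 90, 575 (1983)] found that a sufficiently large and dense region forces an apparent horizon. The version closest to the present work is that of S.~Hirsch, D.~Kazaras, M.~Khuri and Y.~Zhang [arXiv:2301.08270]; similar results are due to Chow and Wan. In the notation of Sect.~2, an asymptotically flat slice of dimension $3\le n\le7$ has an apparent horizon if it contains a cube on which
\[
\mu-|J|\ \ge\ \frac{2n\pi^2}{n+1}\sum_i\ell_i^{-2}.
\]
This horizon is only marginally trapped, need not lie in the cube, and may belong to either a black hole or a white hole. The last ambiguity is fatal for the problem of Farhi and Guth, since a black hole can form from a regular past. Theorem 1 below gives strict trapping, inside the cube, towards the past.

\section{Vacuum Energy: Critical Size And Lifetime}

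\subsection{Slices; Cubes; Anti-Trapped Sets}

All metrics are smooth, and space-time is connected, time-oriented and of dimension $n+1\ge4$. The null energy condition (NEC) means $\mathrm{Ric}(\xi,\xi)\ge0$ for null $\xi$. A spacelike hypersurface with future unit normal $N$ has metric $g$ and second fundamental form $k(X,Y)=\langle\nabla_XN,Y\rangle$. Its volume expands at the rate $K=\tr k$. Its energy and momentum densities are given by
\[
2\mu=R_g+K^2-|k|^2,\qquad J=\dv(k-Kg).
\]
These include the vacuum energy. In a false vacuum of Hubble constant $H$, together with any matter obeying the dominant energy condition, every slice has $\mu-|J|\ge n(n-1)H^2/2$. Put
\[
\beta=\frac{n-1}{n},\qquad K_-=\max(-K,0),\qquad E=\mu-|J|-\frac{\beta}{2}K_-^2 .
\]

A \emph{cube} $Q$ is an embedded copy of $[-1,1]^n$ in the slice. Let $\ell_i$ be the distance within $Q$ between its $i$th pair of opposite faces. Call $Q$ \emph{supercritical} if
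\begin{equation}\label{crit}
E\ >\ 2\beta\pi^2\sum_{i=1}^n\ell_i^{-2}\qquad\text{throughout }Q .
\end{equation}

For a hypersurface $S$ of the slice, with outward unit normal $\nu$, put
\[
\theta=\dv_S\nu-\tr_Sk .
\]
The ingoing future light rays, with tangent $N-\nu$, have expansion $-\theta$. A non-empty compact set $Z$ in the slice is \emph{anti-trapped} if there is $\varepsilon>0$ with the following property. Whenever a smooth function $\zeta$, defined near $p\in Z$, satisfies $\zeta(p)=0$, $d\zeta(p)\ne0$ and $\zeta\le0$ on $Z$, the surface $\{\zeta=0\}$, oriented by $\nabla\zeta$, has $\theta(p)\le-\varepsilon$. For a smooth domain this is the usual condition $\theta<0$ on the boundary. Smoothness of $\partial Z$ will be neither claimed nor needed.

\subsection{The Three Theorems}

\begin{theorem}
Every supercritical cube contains an anti-trapped set in its interior. The constant $2\beta\pi^2$ cannot be lowered, even if $K$ is required to exceed any prescribed positive number.
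\end{theorem}

Nothing is assumed about the boundary of the cube or about its surroundings.

\begin{theorem}
Let a space-time obey the NEC and have a non-compact spacelike Cauchy hypersurface containing a supercritical cube. Then it is past null geodesically incomplete.
\end{theorem}

For a false vacuum with $n=3$ and $K\ge0$, condition \eqref{crit} holds once $\sum\ell_i^{-2}<9H^2/4\pi^2$. Thus it suffices that the bubble contain a cube with all $\ell_i>2\pi/(\sqrt3H)\approx3.63/H$. Only the volume has to expand; individual directions may contract at any rate. As in the spherical theorem, the NEC is the only energy condition imposed outside the bubble.

For the second question, call a slice $B$ a \emph{patch of radius $r$ and rate $H>0$} if it has coordinates identifying it with the Euclidean ball $\{|y|<r\}$ so that: i) $g$ is at most the Euclidean metric; ii) every Euclidean sphere of radius $1/H$, oriented outwards, has $\theta\ge0$ wherever it meets $B$. A ball in a flat Friedmann slice with Hubble rate $H$ is an example. So is a small neighbourhood of any point of any slice, with $H$ controlled by $g$, its first derivatives and $k$.

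\begin{theorem}
Let $B$ be a patch with $Hr<1$, and let the NEC hold in a space-time having $B$ as a Cauchy hypersurface. Then:
\begin{enumerate}
\item[a)] every timelike curve to the future of $B$ has length at most
\[
\frac1H\log\frac1{1-Hr},
\]
and de Sitter space attains this bound;
\item[b)] no spacelike hypersurface in $I^+(B)$ contains an anti-trapped set or a supercritical cube.
\end{enumerate}
\end{theorem}

A patch of half the Hubble radius therefore determines less than $0.7$ Hubble times of anyone's history. To determine sixty, it must have $Hr\ge1-e^{-60}$. No condition on timelike curvature enters. [A passage from the NEC to timelike incompleteness, in the form of a timelike Penrose theorem, appears in Sect.~4 of arXiv:2612.21104. Part a) is a sharp bound on all timelike curves, and is proved differently.]

\section{Scalar Curvature: A Weighted Cube Inequality}

The proof of Theorem 1 will produce a metric $\bar g\ge g$ whose scalar curvature is large up to a weighted divergence. The weight has to be chosen before $\bar g$ is known. The following lemma shows that this costs nothing in the constant.

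\begin{lemma}\label{weight}
Let $(Q,g)$ be a cube and $E_0>2\beta\pi^2\sum\ell_i^{-2}$. There are a smooth function $\phi>0$ on $Q$ and a compact set $Q'\subset\operatorname{int}Q$ such that no metric $\bar g\ge g$ and one-form $q$ on $Q$ satisfy
\begin{equation}\label{S}
\mathcal S:=R_{\bar g}-2|q|_{\bar g}^2+\frac2\phi\dv_{\bar g}(\phi q)\ \ge\ 2E_0\qquad\text{on }Q'.
\end{equation}
\end{lemma}

\subsection{Choice Of The Weight}

Choose $\alpha_i>\pi/\ell_i$ with $2\beta\sum\alpha_i^2<E_0$, and then $M$ with $\pi/(2\alpha_i)+2/M<\ell_i/2$ for all $i$. Let $\sigma$ be smooth, odd and non-decreasing, with $|\sigma(z)|\le|z|$, with $\sigma(z)=z$ for $|z|\le M$, and constant for $z\ge2M$. Put
\[
G_i(z)=\alpha_i^2+z\sigma(z)+\tfrac12\bigl(z^2-\sigma(z)^2\bigr).
\]
Then $\alpha_i^2+z^2/2\le G_i\le\alpha_i^2+z^2$, with equality on the right for $|z|\le M$. The solution of $z_i'=G_i(z_i)$, $z_i(0)=0$, therefore blows up at $\pm a_i$, where
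\[
a_i=\int_0^\infty\frac{dz}{G_i(z)}\le\frac{\pi}{2\alpha_i}+\frac2M<\frac{\ell_i}2 .
\]
Set $z_i=\pm\infty$ beyond $\pm a_i$. The function $\sigma\circ z_i$ is smooth and bounded on $\mathbb R$.

Let $y_i$ be the coordinates of $Q=[-1,1]^n$. By smoothing, shifting and slightly scaling down the distance to a face, we get smooth functions $x_i$ with $|dx_i|_g\le1$ and, for some small $\delta>0$,
\begin{equation}\label{faces}
\pm x_i>a_i\quad\text{whenever}\quad\pm y_i\ge1-3\delta .
\end{equation}
Put $Q'=[-1+3\delta,1-3\delta]^n$. Now precompose the $x_i$, in each variable, with a smooth non-decreasing map $\mathbb R\to[-1,1]$ which is the identity on $[-1+\delta,1-\delta]$ and is constant near $\pm\infty$. The resulting functions on $\mathbb R^n$ have bounded derivatives, still obey \eqref{faces}, and are unchanged near $Q'$. Define
\[
\phi=\exp\Bigl(-\frac2n\sum_i\int_0^{x_i}\sigma(z_i(s))\,ds\Bigr).
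\]

Suppose that $\bar g$ and $q$ satisfy \eqref{S}. Keeping them unchanged near $Q'$, cut $q$ off to zero and interpolate $\bar g$ to a large constant multiple of the Euclidean metric. This gives data on $\mathbb R^n$ with $|dx_i|_{\bar g}\le1$ and with $\mathcal S$ bounded below. For the rest of this section all operations refer to $\bar g$.

For large $T\ge2M$ let $F_i$ be $z_i(x_i)$ truncated at $\pm T$, and let $\hat F_i=\sigma(F_i)$, which does not depend on $T$. Put $F_i'=G_i(F_i)$ where $|F_i|<T$, and $F_i'=0$ elsewhere. The $F_i$ are Lipschitz, and almost everywhere
\[
\nabla F_i=F_i'\nabla x_i,\qquad\nabla\log\phi=-\frac2n\sum_i\hat F_i\nabla x_i .
\]
At each point outside $Q'$, at least one $|F_i|$ equals $T$.

\subsection{A Zero Mode}

On $\Lambda^*\mathbb C^n$ let $c_j=\epsilon_j-\iota_j$ and $\gamma_j=\epsilon_j+\iota_j$, where $\epsilon_j$ and $\iota_j$ are exterior and interior multiplication. These $2n$ matrices anticommute. The $c_j$ are skew-Hermitian with square $-1$, and the $\gamma_j$ are Hermitian with square $1$. Choose a global orthonormal frame $e_j$ by the Gram--Schmidt process, and let $c(e_j)=c_j$ be Clifford multiplication. The spin connection commutes with the $\gamma_j$. The Dirac operator $D=\sum c_j\nabla_j$ obeys the Lichnerowicz formula $D^2=\nabla^*\nabla+R_{\bar g}/4$. With $\Phi=\sum F_i\gamma_i$,
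\[
(D+t\Phi)^2=D^2+t^2\sum F_i^2+t\sum c(\nabla F_i)\gamma_i .
\]
Outside $Q'$ we have $\sum(F_i^2-|\nabla F_i|)\ge T^2-\sum\alpha_i^2>0$. Hence $D+t\Phi:W^{1,2}\to L^2$ is Fredholm for all $t\ge1$. It exchanges even and odd forms.

For large $t$ we can deform the metric linearly to a constant one, and each $F_i$ linearly to a function of $y_i$ alone which equals $\pm T$ for $\pm y_i\ge1$. The operator stays Fredholm, because the potential in its square is at least $t^2T^2-O(t)$ outside $Q$. At the end, its square is a sum of one-dimensional operators. In Euclidean units the kernel is spanned by the single $0$-form $\exp(-t\sum\int F_i\,dy_i)$. So the index from even to odd forms is $1$, and there is $\psi\ne0$ in $W^{1,2}$ with
\[
D\psi=-\Phi\psi .
\]
Since $\Phi$ is bounded and Lipschitz, $\psi\in W^{2,2}$. This justifies the integrations by parts below.

\subsection{The Estimate}

Put $P_j\psi=\nabla_j\psi+\frac1nc_jD\psi$, so that $|\nabla\psi|^2=|P\psi|^2+\frac1n|D\psi|^2$. Where $\psi\ne0$ define real vectors $A_i$, $\varpi$ and numbers $t_i$ by
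\[
\langle A_i,e_j\rangle=-\frac{\langle c_j\gamma_i\psi,\psi\rangle}{|\psi|^2},\qquad
\langle\varpi,e_j\rangle=\frac{\mathrm{Re}\langle P_j\psi,\psi\rangle}{|\psi|^2},\qquad
t_i=\langle A_i,\nabla x_i\rangle ,
\]
and set them to zero elsewhere. Then $|A_i|\le1$, $|t_i|\le1$ and $|\varpi||\psi|\le|P\psi|$.

The equation for $\psi$ gives $D^2\psi=-\sum\bigl(c(\nabla F_i)\gamma_i+F_i^2\bigr)\psi$. With the Lichnerowicz formula, this yields
\begin{equation}\label{lich}
\int\Bigl(|P\psi|^2+\tfrac14R_{\bar g}|\psi|^2\Bigr)=\beta\int|D\psi|^2=\beta\int\sum_i(F_i't_i-F_i^2)|\psi|^2 .
\end{equation}
Next, $\nabla_j\psi=P_j\psi+\frac1nc_j\Phi\psi$ gives
\[
\phi\,\nabla\bigl(|\psi|^2/\phi\bigr)=2|\psi|^2(\varpi+\Xi),\qquad
\Xi=\frac1n\sum_i(\hat F_i\nabla x_i-F_iA_i).
\]
Express $R_{\bar g}$ through $\mathcal S$ and integrate the divergence by parts. The left side of \eqref{lich} is then at least
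\[
\int\Bigl(\tfrac14\mathcal S+|\varpi|^2+\tfrac12|q|^2+q(\varpi+\Xi)\Bigr)|\psi|^2
\ \ge\ \int\Bigl(\tfrac14\mathcal S-|\Xi|^2\Bigr)|\psi|^2 .
\]
Here we completed the square in $q$ and used $\frac12|\varpi+\Xi|^2\le|\varpi|^2+|\Xi|^2$. Since $n\ge3$, we have $1/n\le\beta/2$, and Cauchy--Schwarz gives
\[
|\Xi|^2\le\frac\beta2\sum_i\bigl(\hat F_i^2+F_i^2-2F_i\hat F_it_i\bigr).
\]
So \eqref{lich} implies
\[
0\ \ge\ \int\Bigl(\tfrac14\mathcal S+\beta\sum_i\Gamma_i\Bigr)|\psi|^2,\qquad
\Gamma_i=\tfrac12(F_i^2-\hat F_i^2)-|F_i'-F_i\hat F_i| .
\]
Where $|F_i|<T$, the choice of $G_i$ makes $\Gamma_i=-\alpha_i^2$. Where $|F_i|=T$, we have $\Gamma_i\ge\frac12T^2-2MT-2M^2$. For large $T$ the bracket is thus at least $E_0/2-\beta\sum\alpha_i^2>0$ on $Q'$. It is also positive outside $Q'$, because the lower bound on $\mathcal S$ does not depend on $T$. This contradicts $\psi\ne0$ and proves Lemma \ref{weight}. \qed

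\section{Jang's Equation And The Direction Of Time}

Given $g$, a weight $\phi>0$ and a function $f$, put
\begin{gather*}
W=\sqrt{1+\phi^2|\nabla f|^2},\qquad v=\frac{\phi\nabla f}W,\qquad b=\nabla\log\phi,\\
\bar g=g+\phi^2df^2,\qquad h=\frac{\phi\nabla^2f+d\phi\otimes df+df\otimes d\phi}W .
\end{gather*}
Unmarked operations now refer to $g$. We have $|v|<1$ and $\bar g^{ij}=g^{ij}-v^iv^j$, and differentiation gives
\begin{equation}\label{Hf}
\mathcal H[f]:=\tr_{\bar g}h=\dv v+(1-|v|^2)\,b\cdot v .
\end{equation}
If $f-f_0$ has a local minimum at a point, then $f$ and $f_0$ have the same $v$ there, and $\mathcal H[f]\ge\mathcal H[f_0]$.

We use the generalized Schoen--Yau identity of H.~Bray and M.~Khuri [arXiv:0905.2622]. It states that if $\tr_{\bar g}(h-k')=0$ for a symmetric tensor $k'$, and $\mu',J'$ are the densities of $(g,k')$, then
\begin{equation}\label{BK}
R_{\bar g}=2\bigl(\mu'-J'(v)\bigr)+|h-k'|_{\bar g}^2+2|q|_{\bar g}^2-\frac2\phi\dv_{\bar g}(\phi q),
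\end{equation}
where $q=(h-k')(v,\cdot)$.

\subsection{A Regularized Equation}

\begin{lemma}\label{jang}
On a closed Riemannian manifold, fix $\phi>0$ and a symmetric tensor $\kappa$. For each $0<\tau\le1$ there is a smooth solution of
\begin{equation}\label{reg}
\mathcal H[f]=\tr_{\bar g}\kappa+(n-|v|^2)\,\tau f ,
\end{equation}
and $\tau|f|+\tau|\nabla f|\le C$ with $C$ independent of $\tau$.
\end{lemma}

\begin{proof}
The maximum principle gives $n\tau|f|\le\max|\tr\kappa|$. For the gradient put $w=\log W$. Regarding $v$ as a one-form, we have $dv=(b-dw)\wedge v$ and $\frac12\nabla|v|^2=(1-|v|^2)\nabla w$. Hence
\[
\nabla_vv=\nabla w-(v\cdot\nabla w)v+(v\cdot b)v-|v|^2b .
\]
At a maximum of $w$, therefore, $\nabla|v|^2=0$, both $\nabla_vv$ and the skew part of $\nabla v$ are bounded, and
\[
\dv(\nabla_vv)\le\bar g^{ij}\nabla_i\nabla_jw+C(1+|\nabla v|)\le C(1+|\nabla v|).
\]
The Ricci identity at this point gives
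\begin{align*}
v(\dv v)&=\dv(\nabla_vv)-\nabla_iv^j\nabla_jv^i-\mathrm{Ric}_g(v,v)\\
&\le C(1+|\nabla v|)-|\nabla v|^2\le C'.
\end{align*}
On the other hand, differentiating \eqref{reg} along $v$ and using \eqref{Hf} gives
\[
v(\dv v)=(n-|v|^2)\,\tau\,v\cdot\nabla f+O(1)
\]
there. Since $v\cdot\nabla f\ge(W-1)/\phi$, this bounds $\tau W$.

The same estimates hold with $s\kappa$ in place of $\kappa$, uniformly for $0\le s\le1$, and $f=0$ is a solution at $s=0$. The linearized operator is elliptic with negative zeroth-order coefficient, so the set of solvable $s$ is open. It is closed by the gradient bound and the standard H\"older gradient and Schauder estimates [Gilbarg and Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Chs.~6, 13].
\end{proof}

\subsection{Screening The Exterior}

We now prove the first assertion of Theorem 1. Choose $E_0$ strictly between the right side of \eqref{crit} and $\min_QE$, and take $\phi$ and $Q'$ from Lemma \ref{weight}. Embed $Q$ in a torus $X$, and extend $g$, $k$ and $\phi>0$ smoothly in any way. Fix a small $\varrho>0$, below the injectivity radius. Fix also a smooth $\chi:X\to[0,1]$ which vanishes near $Q'$ and equals $1$ within distance $\varrho$ of $X\setminus\operatorname{int}Q$. Let $f_\tau$ solve \eqref{reg} with $\kappa=k-A\chi g$, and put $u_\tau=\tau f_\tau$.

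We claim that, for a large constant $A>0$, $u_\tau\ge0$ outside $\operatorname{int}Q$ for every $\tau$. Take $p\notin\operatorname{int}Q$, let $d$ be the distance from $p$, and let $f_0=\sqrt{\varrho^2-d^2}$. The field $v$ of this hemisphere is
\[
-\frac{\phi\,d\nabla d}{\sqrt{\varrho^2-d^2+\phi^2d^2}},
\]
which is smooth on the closed ball. By \eqref{Hf}, $\mathcal H[f_0]$ is bounded independently of $p$, $A$ and $\tau$. Because $f_0$ has infinite slope at the rim, $f_\tau-f_0$ attains its minimum over the ball at an interior point $p'$. There \eqref{reg} gives $u_\tau(p')\ge A-C_0$, with $C_0$ independent of $p$, $A$ and $\tau$. Also $f_\tau(p)\ge f_\tau(p')$, since $f_0$ is largest at $p$. Any $A>C_0$ proves the claim.

By Lemma \ref{jang}, $u_\tau$ converges uniformly along a sequence $\tau\to0$ to a continuous function $u$. Let $m=\min_Xu$.

\subsection{The Minimum Is Negative}

Suppose $m\ge0$. Near $Q'$, equation \eqref{reg} says that $\tr_{\bar g}(h-k')=0$ with $k'=k+u_\tau g$. The densities of $(g,k')$ are
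\[
\mu'=\mu+(n-1)Ku_\tau+\tfrac12n(n-1)u_\tau^2,\qquad J'=J-(n-1)\,du_\tau .
\]
Two signs now work in our favour: i) $du_\tau(v)=\tau\,v\cdot\nabla f_\tau\ge0$; ii) for $u\ge0$,
\[
(n-1)Ku+\tfrac12n(n-1)u^2\ \ge\ -\frac\beta2K_-^2 .
\]
The second is what distinguishes expansion from contraction. It follows that $\mu'-J'(v)\ge E-o(1)\ge E_0$ on $Q'$ for small $\tau$. Then \eqref{BK} gives \eqref{S}, contrary to Lemma \ref{weight}. So $m<0$, and by Sect.~4.2 the compact set
\[
Z=\{u=m\}
\]
lies in $\operatorname{int}Q$.

\subsection{The Minimum Set Is Anti-Trapped}

Let $\zeta$ be a test function at $p\in Z$, as in the definition. Subtracting $|y-p|^4$ leaves $\theta(p)$ unchanged. So we may assume that $\zeta<0$ on $Z\setminus\{p\}$ within a small closed ball about $p$. Put $\delta_\tau=(\tau+\sup|u_\tau-u|)^{1/2}$, and let $p_\tau$ minimize $u_\tau-\delta_\tau\zeta$ on that ball. Comparison with $p$ gives
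\[
0\le u(p_\tau)-m\le\delta_\tau\zeta(p_\tau)+2\delta_\tau^2 .
\]
Every limit point of $p_\tau$ thus lies in $Z$ and has $\zeta\ge0$. Hence $p_\tau\to p$.

For small $\tau$, then, $f_\tau-(\delta_\tau/\tau)\zeta$ has a local minimum at $p_\tau$. Since $\delta_\tau/\tau\to\infty$, the field $v$ of $(\delta_\tau/\tau)\zeta$ tends to $\nu=\nabla\zeta/|\nabla\zeta|$ in $C^1$ near $p$. The weight drops out of \eqref{Hf} in this limit, and \eqref{reg} gives at $p$
\[
\dv\nu\le K-k(\nu,\nu)+(n-1)(m-A\chi).
\]
Thus $\theta(p)\le(n-1)m<0$, and $Z$ is anti-trapped.

\subsection{Sharpness}

On $\{|x|<\pi/2\alpha\}\times\mathbb R^{n-1}$ take
\[
g=dx^2+a(x)^2\sum_{j=1}^{n-1}dy_j^2,\qquad a=\cos^{2/n}(\alpha x),\qquad k=K_0\,a\,dy_1^2,
\]
with any constant $K_0\ge0$. Then $R_g=4\beta\alpha^2$, $K=K_0/a\ge K_0$ and $|k|^2=K^2$. Also $\dv k=dK=-K(a'/a)\,dx$, so $J=0$ and $E=2\beta\alpha^2$.

Coordinate boxes exhausting this slab have $\sum\ell_i^{-2}\to\alpha^2/\pi^2$, so the ratio of the two sides of \eqref{crit} tends to $1$. Yet the surfaces $y_1=\mathrm{const}$ are totally geodesic and have $\tr_Sk=0$, hence $\theta=0$. Every non-empty compact set is touched from outside by one of them, so none is anti-trapped. This completes the proof of Theorem 1. \qed

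\section{The Initial Singularity}

Penrose's argument applies to anti-trapped sets through the following observation.

\begin{lemma}\label{support}
Let $Z$ be anti-trapped with constant $\varepsilon$. Let $\mathcal N$ be a smooth null hypersurface through $p\in Z$, with $I^+(\mathcal N)\cap Z=\emptyset$. If its generator at $p$ is normalized as $N-\nu$, then its expansion at $p$ is at least $\varepsilon$.
\end{lemma}

\begin{proof}
Near $p$, $\mathcal N$ cuts the slice transversally in a smooth hypersurface with normal $\nu$. The vectors $\nu$ and $N$ have the same product with $N-\nu$, so $\nu$ points to the future side of $\mathcal N$. Hence $Z$ lies on the other side, and $\theta(p)\le-\varepsilon$.
\end{proof}

\subsection{Bubbles: Proof Of Theorem 2}

Let $\Sigma$ be the Cauchy hypersurface, and $Z\subset\Sigma$ the set given by Theorem 1. The boundary $\partial J^-(Z)$ is a non-empty closed achronal topological hypersurface. The flow of a timelike vector field maps it injectively onto an open subset of $\Sigma$. It cannot be compact, since $\Sigma$ is connected and non-compact.

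Assume past null completeness, and take points of $\partial J^-(Z)$ which leave every compact set. They are joined to $Z$ by null geodesics lying in $\partial J^-(Z)$. Normalize these against $N$. Their affine lengths tend to infinity, so a subsequence converges to a past-directed null geodesic $\eta:[0,\infty)\to\partial J^-(Z)$ with $\eta(0)=p\in Z$.

Being achronal, $\eta$ has no conjugate points. So the future light cone of $\eta(\lambda)$ has a smooth sheet $\mathcal N$ through $p$. By the NEC and Raychaudhuri's equation, its expansion at $p$ is at most $(n-1)/\lambda$. Also $I^+(\mathcal N)$ misses $Z$, because $\eta(\lambda)\notin I^-(Z)$. For $\lambda>(n-1)/\varepsilon$ this contradicts Lemma \ref{support}. \qed

\subsection{Closed Universes: Dark Energy}

Theorem 2 also applies to covering spaces. Suppose the NEC holds and $E>0$ on a closed Cauchy hypersurface which admits \emph{some} metric of non-positive sectional curvature, such as a torus or a hyperbolic manifold. On the universal cover, the exponential map of that metric is a diffeomorphism which does not decrease lengths, and the lifted $g$ is uniformly comparable to that metric. The cover thus contains cubes with all $\ell_i$ arbitrarily large, and the space-time is past null incomplete.

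For a cosmological constant $n(n-1)H^2/2>0$, with matter obeying the dominant energy condition, it is enough that $K>-nH$ on one such slice. [Hawking's theorem needs the strong energy condition, which dark energy violates. The theorem of G.~Galloway and E.~Ling, Commun.\ Math.\ Phys.\ 360, 611 (2018), uses only the NEC and covers more topologies for $n=3$, but needs the trace of $k$ to be positive on every tangent two-plane.]

\section{Sub-Hubble Patches}

We turn to Theorem 3. The idea is to follow the set of all Hubble balls which contain everything an observer has seen of $B$. The volume of this set will be shown to decay at least as fast as $e^{-nHs}$ in the observer's proper time $s$. In this section dots, norms, areas and volumes in $\mathbb R^n\supset B$ are Euclidean, and $\langle\,,\rangle$ is the space-time metric.

\subsection{Shadows And Contact Rays}

For a non-empty compact $Z\subset I^+(B)$, the shadow $Y=J^-(Z)\cap B$ is compact. Put
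\[
\mathcal C(Z)=\{c\in\mathbb R^n:\ |y-c|\le1/H\ \text{ for all }y\in Y\}.
\]
This is a compact convex set. It lies in a ball of radius $1/H$, and contains the ball of radius $1/H-r$ about the origin. A point $c\in\mathcal C$ lies on $\partial\mathcal C$ exactly when the sphere $S=\{y\in B:|y-c|=1/H\}$ meets $Y$.

Let $c\in\partial\mathcal C$, $p\in Z$ and $y\in S\cap J^-(p)$. The set $I^-(Z)\cap B$ is open and contained in $Y$, so it misses $S$ and its exterior. By the standard variational properties of causal curves [O'Neill, \emph{Semi-Riemannian Geometry}, Ch.~10], any causal curve from $y$ to $p$ is then a null geodesic normal to $S$, with no focal point before $p$. It is ingoing, since otherwise moving $y$ outwards would put it in $I^-(p)$. Call it a \emph{contact ray}. The ingoing congruence of $S$ starts with expansion $-\theta\le0$, and by the NEC the expansion stays non-positive along the ray.

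This already gives part b). Suppose $Z$ is anti-trapped, and take a contact ray. Near $y$, bend $S$ outwards, keeping it tangent at $y$ and lowering its second fundamental form there by $\delta g$. This removes any focal point at $p$. The ingoing rays then form a smooth null hypersurface at $p$, whose chronological future misses $Z$ and whose expansion is at most a constant times $\delta$. Letting $\delta\to0$ contradicts Lemma \ref{support}. By Theorem 1 there is no supercritical cube either.

\subsection{Reciprocity}

Let $p(s)$ be a future timelike curve in $I^+(B)$ with unit tangent $U$. Write $\mathcal C_s=\mathcal C(\{p(s)\})$, and let $V(s)$ be its volume. The sets $\mathcal C_s$ shrink as $s$ grows.

For each unit vector $\Omega\perp U$, let $\eta:[0,L]\to J^+(B)$ be the null geodesic which starts at a point $y\in B$ and arrives at $p(s)$ with tangent $\omega(U-\Omega)$. Fix the frequency $\omega>0$ by requiring that
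\[
\langle\eta'(0),X\rangle=-\nu\cdot X\quad\text{for }X\in T_yB,\qquad\text{with }|\nu|=1 .
\]
Put $c=y-\nu/H$. All these quantities are smooth in $(s,\Omega)$, whether or not there are caustics. The product of $\eta'$ with the field of a variation through null geodesics is constant along $\eta$. Varying $\Omega$ and $s$ in turn gives
\begin{equation}\label{gauss}
\nu\cdot d_\Omega y=0,\qquad\nu\cdot\partial_sy=\omega .
\end{equation}
In particular $d_\Omega c$ takes values in $\nu^\perp$.

Fix $s$, and let $\mathcal K$ be the compact set of directions with $c(s,\Omega)\in\mathcal C_s$. By Sect.~6.1 these are the directions of the contact rays, and $c$ maps $\mathcal K$ onto $\partial\mathcal C_s$. We claim that
\begin{equation}\label{jac}
|\det d_\Omega c|\le(\omega/H)^{n-1}\qquad\text{on }\mathcal K .
\end{equation}

Compare two Jacobi fields along $\eta$. The first, $J_X$, varies $\eta$ through ingoing normals of the fixed sphere $S$. It has $\delta_1y=X\in\nu^\perp$ and $\delta_1\nu=HX$, and both $J_X$ and $J_X'$ are orthogonal to $\eta'$. The second, $I$, varies $\Omega$ by $\delta\Omega$. Modulo $\eta'$, it has $I(L)=0$ and $I'(L)=-\omega\,\delta\Omega$.

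The Wronskian $\langle J_X,I'\rangle-\langle J_X',I\rangle$ is constant. At $B$ it is the canonical symplectic form in the variables $(y,-\nu)$, so it equals
\[
-X\cdot\delta_2\nu+\delta_2y\cdot HX=H\,X\cdot\delta_2c .
\]
Evaluating it at $p(s)$ as well, we find
\[
H\,X\cdot d_\Omega c(\delta\Omega)=-\omega\,\langle J_X(L),\delta\Omega\rangle .
\]
So $|\det d_\Omega c|$ is $(\omega/H)^{n-1}$ times the cross-sectional area spanned by the $J_X(L)$, with $X$ running over a Euclidean orthonormal basis of $\nu^\perp$. At $B$ this area is at most $1$, by condition i) on the patch. It does not increase along a contact ray. This proves \eqref{jac}.

For a point of $\partial\mathcal C_s$, let $\omega_*$ be the largest frequency among its preimages in $\mathcal K$. This function is positive and upper semicontinuous. The area formula and \eqref{jac} give
\begin{equation}\label{sky}
\int_{\partial\mathcal C_s}\omega_*^{1-n}\,dA\le\int_{\mathcal K}\omega^{1-n}|\det d_\Omega c|\,d\Omega\le H^{1-n}|S^{n-1}| .
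\end{equation}

\subsection{The Lifetime}

Let $\rho(s,\xi)$, $|\xi|=1$, be the radial function of $\mathcal C_s$ about the origin. Choose a contact direction $\Omega$ over the point $\rho\xi$ with $\omega=\omega_*$. For $s'>s$, the set $\mathcal C_{s'}$ lies in the ball of radius $1/H$ about $y(s',\Omega)$. At $s'=s$ this ball supports $\mathcal C_s$ at $\rho\xi$, with outward normal $-\nu$. By \eqref{gauss} its boundary moves inwards there with speed $\omega_*$. Hence
\[
\liminf_{s'\downarrow s}\frac{\rho(s,\xi)-\rho(s',\xi)}{s'-s}\ \ge\ \frac{\omega_*}{|\nu\cdot\xi|}.
\]
Now $V=\frac1n\int\rho^n\,d\xi$, and the area element of the convex surface $\partial\mathcal C_s$ is $\rho^{n-1}d\xi/|\nu\cdot\xi|$ almost everywhere. Wherever $V'$ exists, we apply in turn Fatou's lemma, H\"older's inequality with \eqref{sky}, and the isoperimetric inequality:
\[
-V'\ \ge\ \int_{\partial\mathcal C_s}\omega_*\,dA\ \ge\ H\,\frac{|\partial\mathcal C_s|^{n/(n-1)}}{|S^{n-1}|^{1/(n-1)}}\ \ge\ nHV .
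\]
Since $\log V$ is non-increasing, this almost-everywhere inequality integrates to $V(s_1)\le e^{-nH(s_1-s_0)}V(s_0)$. But the two balls of Sect.~6.1 show that $V(s_1)/V(s_0)\ge(1-Hr)^n$. This is the bound in part a).

Finally, take the de Sitter metric $-dt^2+e^{2Ht}|dy|^2$, with $B$ in the slice $t=0$. The shadow of the central observer at time $t$ has radius $(1-e^{-Ht})/H$. It reaches $r$ exactly at $t=-H^{-1}\log(1-Hr)$. This completes the proof of Theorem 3. \qed

\section{Any Way Round ?}

The hypotheses show what room is left for making a universe from regular beginnings. Rapid contraction is a real exception. The contracting flat patch of de Sitter space is past null complete and contains arbitrarily large cubes. It has $K=-nH$ and $E=0$, so the coefficient of $K_-^2$ in $E$ cannot be reduced. Theorem 2 is also silent about bubbles which stay too thin to contain a supercritical cube, and about violations of the NEC or of global hyperbolicity. Quantum tunnelling lies outside its scope. Theorem 3 limits what a small patch determines by itself, and does not forbid inflation which depends on the surroundings too. What is ruled out is that a large expanding bubble could escape its singular past merely by being irregular.

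Several of the tools used here are borrowed. The regularization of Jang's equation goes back to Schoen and Yau [Commun.\ Math.\ Phys.\ 79, 231 (1981)], and its warped form to Bray and Khuri. The limit of $\tau f_\tau$, and its relation to surfaces of constant expansion, was studied by K.-W.~Zhao [arXiv:2112.02490]. S.~Brendle and Y.~Wang [arXiv:2604.18561] also use a regularized Jang equation in arbitrary dimension. The case $q=0$ of Lemma \ref{weight} is Gromov's cube inequality, and Sect.~3 adapts the Dirac operator methods of Wang, Xie and Yu and of Cecchini and Zeidler; the model zero mode is Witten's. The Wronskian identity of Sect.~6.2 is a form of Etherington's reciprocity law (1933), and the use of a contact set follows the Alexandrov--Bakelman--Pucci method. To my knowledge, the advance choice of the weight, the sign argument of Sect.~4.3, the decay law for $V$, and the three theorems are new.

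\end{document}
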